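\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\dW}{\dot W}
\newcommand{\dM}{\dot M}

\title[Sobolev spaces on Lie groups of exponential growth]{Pointwise Inequalities and Interpolation for Sobolev Spaces on Lie Groups of Exponential Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

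\begin{document}

\begin{abstract}
We prove Haj\l asz's pointwise inequality for Sobolev functions on every connected amenable Lie group equipped with a left-invariant sub-Riemannian distance and a right Haar measure. The inequality holds at all distances, with a maximal operator of weak type $(1,1)$, although the volume of balls may grow exponentially. The main ingredient is an endpoint estimate for singular averages along random paths, obtained from a system of admissible sets on a semidirect product covering the group. We deduce Lipschitz truncation, the $K$-functional of the couple $(\dot W^{1,1},\dot W^{1,\infty})$, real interpolation of homogeneous Sobolev spaces, and a global Meyers estimate. We then consider an arbitrary connected Lie group with a left Haar measure. There the pointwise characterisation of $\dot W^{1,p}$ and the interpolation identity hold for every $1<p<\infty$, unless the group is non-elementary Gromov hyperbolic, in which case they hold exactly up to a critical exponent.
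\end{abstract}

\maketitle

\section{Introduction}

A basic fact about Sobolev functions on $\RR^n$ is the inequality
\begin{equation}\label{eq-classical}
|f(x)-f(y)|\le C|x-y|\bigl(M|\nabla f|(x)+M|\nabla f|(y)\bigr),
\end{equation}
where $M$ is the Hardy--Littlewood maximal operator. Since $M$ is of weak type $(1,1)$, it shows that a function with integrable gradient is Lipschitz outside a set of controlled measure. This is the Lipschitz truncation used in the calculus of variations and in regularity theory \cite{AF84,L93}. It also gives Haj\l asz's metric characterisation of Sobolev spaces \cite{H96}, and it is closely related to the computation of their $K$-functionals \cite{CM83,DS79}.

These results extend to doubling spaces that support a Poincar\'e inequality at all scales; see \cite{HK00}. Auscher and Coulhon \cite{AC05}, in their work on Riesz transforms, raised the problem of interpolating homogeneous Sobolev spaces on manifolds. Badr \cite{B09} solved it under the two hypotheses just mentioned. For connected Lie groups her theorem covers precisely the groups of polynomial growth \cite[Theorem 8.8]{B09}. When the growth is exponential, the hypotheses are available only at bounded scales, and the known results concern inhomogeneous spaces \cite{B09,BPTV19}. Homogeneous spaces can then behave quite differently from inhomogeneous ones; see, for example, \cite{GKS24}.

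A global real-variable theory on groups of exponential growth was initiated by Hebisch and Steger \cite{HS03}, who replaced balls by suitable admissible sets. Their method was carried over to Damek--Ricci spaces and to extensions of stratified groups in \cite{BL26,MOV18,V07}, and to all connected amenable Lie groups by Hebisch \cite{H18}. This theory decomposes integrable functions, but it does not decompose gradients into gradients. To our knowledge, \eqref{eq-classical} and the interpolation of homogeneous Sobolev spaces have remained open even on the group $\mathrm{Sol}$, and on Damek--Ricci spaces with a right Haar measure.

Our first aim is to prove \eqref{eq-classical} on all connected amenable Lie groups. Let $G$ be a connected Lie group, and let $X=(X_i)$ be a finite family of left-invariant vector fields that generates its Lie algebra $\lie g$. We denote by $d$ the associated Carnot--Carath\'eodory distance, and put $|Xf|=(\sum_i|X_if|^2)^{1/2}$. Left-invariant Riemannian metrics are a special case. Let $\rho$ and $\lambda$ be right and left Haar measures. Recall that $G$ is amenable if and only if its quotient by the radical is compact; in particular, all solvable groups are amenable.

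\begin{theorem}\label{Thm-pointwise}
Let $G$ be a connected amenable Lie group. There is a monotone sublinear operator $\cM$ on nonnegative measurable functions, bounded on $L^\infty$ and of weak type $(1,1)$ with respect to $\rho$, with the following property. If $f$ and its distributional derivatives $X_if$ are locally integrable, then
\[
|f(x)-f(y)|\le d(x,y)\bigl(\cM|Xf|(x)+\cM|Xf|(y)\bigr)
\]
for all $x,y$ outside a null set.
\end{theorem}

The classical proof of \eqref{eq-classical} compares averages along a chain of balls. Admissible sets cannot simply take the place of balls in that argument. An admissible set of diameter $r$ has measure exponential in $r$, so a chain with bounded ratios of measures contains about $r$ sets of diameter comparable to $r$. This produces $d(x,y)^2$ instead of $d(x,y)$.

We use instead a random path of length $O(r)$, whose endpoint has nearly the same law for two starting points at distance much less than $r$. The law of the endpoint is modelled on the F\o lner sets of Tessera \cite{T11}. At intermediate times the law of the path is singular: it may be carried by a subgroup, or by a curved submanifold such as the product of an expanding and a contracting subgroup. The main work is to show that the maximal function of these laws is of weak type $(1,1)$. For this we combine admissible sets with a splitting of the averages into an $L^1$ part and an $L^2$ part, an idea that goes back to Fefferman \cite{F70} and Christ \cite{C88}.

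To state the applications, fix one of the two Haar measures. The space $\dW^{1,p}$ consists of the locally integrable functions $f$ with $|Xf|\in L^p$, modulo constants. A \emph{Haj\l asz gradient} of $f$ is a function $g\ge0$ such that
\[
|f(x)-f(y)|\le d(x,y)\bigl(g(x)+g(y)\bigr)
\]
for all $x,y$ outside a null set. The space $\dM^{1,p}$ consists of the measurable functions with a Haj\l asz gradient in $L^p$, modulo constants, and is normed by $\inf\|g\|_p$.

\begin{theorem}\label{Thm-right}
Let $G$ be a connected amenable Lie group, equipped with the measure $\rho$.
\begin{enumerate}
\item $\dW^{1,p}=\dM^{1,p}$ for $1<p<\infty$, with equivalent norms.
\item If $f\in\dW^{1,1}$ and $\alpha>0$, then $f$ agrees with an $\alpha$-Lipschitz function outside a set of measure at most $C\|Xf\|_1/\alpha$.
\item If $|Xf|\in L^1+L^\infty$ and $t>0$, then
\[
K(t,f;\dW^{1,1},\dW^{1,\infty})\asymp\int_0^t|Xf|^*(s)\,ds .
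\]
Consequently $(\dW^{1,p_1},\dW^{1,p_2})_{\theta,p}=\dW^{1,p}$ whenever $1\le p_1<p_2\le\infty$, $0<\theta<1$ and $1/p=(1-\theta)/p_1+\theta/p_2$.
\end{enumerate}
\end{theorem}

A further application, a global Meyers estimate for equations of $p$-Laplace type with measurable coefficients, is given in Proposition \ref{Prop-Meyers}.

For the left Haar measure, which is the Riemannian volume of a left-invariant metric, we can answer both questions on every connected Lie group. We call $G$ \emph{hyperbolic} if it is Gromov hyperbolic and not quasi-isometric to a point or a line. Such a group has a critical exponent $p_0(G)\in[1,\infty)$, above which its first $L^p$-cohomology is nonzero \cite{CT11,P07}. For all other groups we set $p_0(G)=\infty$.

\begin{theorem}\label{Thm-left}
Let $G$ be a connected Lie group, equipped with the measure $\lambda$, and let $1<p<\infty$. The following are equivalent:
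\begin{enumerate}[label=(\alph*)]
\item $\dW^{1,p}=\dM^{1,p}$;
\item $\dW^{1,p}=(\dW^{1,1},\dW^{1,\infty})_{1-1/p,p}$;
\item $p\le p_0(G)$.
\end{enumerate}
\end{theorem}

For amenable unimodular groups this is contained in Theorem \ref{Thm-right}. The other groups have a spectral gap, and for them the theorem follows by a short argument from the work of Cornulier and Tessera \cite{CT11}. The choice of measure matters. The $ax+b$ group of dimension $n$ has $p_0=n-1$, so both identities fail there for $p>n-1$ with the measure $\lambda$, whereas they hold for every $p$ with the measure $\rho$. We do not treat the measure $\rho$ on groups that are neither amenable nor unimodular. Finally, Remark \ref{Rmk-lamplighter} shows that amenability alone is not sufficient among discrete groups.

\subsection*{Notation}
Functions are real-valued, and $g^*$ is the decreasing rearrangement of $g$. We write $A\lesssim B$ if $A\le CB$ with a constant depending only on the fixed data, and $A\asymp B$ if also $B\lesssim A$. For a finite measure $\nu$ on a group we denote by $\|\nu\|$ its total variation and set
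\[
\nu g(x)=\int g(xz)\,d\nu(z),\qquad\text{so that}\quad(\nu*\nu')g=\nu(\nu'g).
\]
If $\nu$ is a probability measure, this operator is a contraction on every $L^p$ space of a right Haar measure. Its norm on $L^2$ is denoted by $\|\nu\|_{2\to2}$.

\section{Preliminaries}

\subsection{Sobolev functions at small scales}
In this subsection $G$ is any connected Lie group. We use the following standard facts; see \cite[Sections 3 and 11]{HK00}. A function has $|Xf|\in L^\infty$ if and only if it has a Lipschitz representative, with comparable constants. If $Xf\in L^1_\loc$, then $Xf=0$ almost everywhere on $\{f=0\}$. Balls of bounded radius are doubling, and satisfy
\begin{equation}\label{eq-locPoincare}
\fint_{B(x,r)}|f-f_{B(x,r)}|\,d\rho\lesssim r\fint_{B(x,3r)}|Xf|\,d\rho .
\end{equation}
Left translations multiply $\rho$ by constants, so these estimates are uniform in $x$. Set
\[
A_\ell g(x)=\fint_{B(x,\ell)}g\,d\rho=\fint_{B(e,\ell)}g(xz)\,d\rho(z),\qquad M_\loc g=\sup_{0<\ell\le6}A_\ell g .
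\]
The operator $A_\ell$ is a contraction on $L^1(\rho)$ and on $L^\infty$. For $g\ge0$,
\begin{equation}\label{eq-slow}
A_\ell g(x)\le C_{\ell,\ell'}A_{\ell+\ell'}g(y)\qquad\text{if } d(x,y)\le\ell'.
\end{equation}
The operator $M_\loc$ is of weak type $(1,1)$ for both Haar measures.

Fix $\omega\in C_c^\infty(B(e,1))$ with $\int\omega\,d\lambda=1$, and put $\tilde f(x)=\int f(y)\omega(x^{-1}y)\,d\lambda(y)$. Telescoping \eqref{eq-locPoincare} gives, at Lebesgue points of $f$,
\begin{equation}\label{eq-local}
\begin{aligned}
|f(x)-f(y)|&\lesssim d(x,y)\bigl(M_\loc|Xf|(x)+M_\loc|Xf|(y)\bigr)\quad\text{if } d(x,y)\le1,\\
|f(x)-\tilde f(x)|&\lesssim M_\loc|Xf|(x).
\end{aligned}
\end{equation}
The function $\tilde f$ is smooth. For any left-invariant vector field $W$, the derivative $W\tilde f(x)$ is the integral of $f$ against a bounded kernel of mean zero supported in $B(x,1)$. Hence
\begin{equation}\label{eq-smooth}
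|W\tilde f(x)|\lesssim|W|\,A_3|Xf|(x).
\end{equation}

Conversely, suppose that $f$ has a Haj\l asz gradient $g\in L^p$, with $1<p<\infty$. Then $f$ is locally integrable, and its difference quotients along $\exp(tX_i)$ are bounded by $g(x)+g(x\exp tX_i)$. Letting $t\to0$, we obtain
\begin{equation}\label{eq-converse}
|Xf|\lesssim g\quad\text{almost everywhere.}
\end{equation}

\subsection{Amenable Lie groups}
From here to the end of Section \ref{Sec-pointwise}, $G$ is amenable. For $Y\in\lie g$, write
\[
\lie g=\lie h\oplus\lie v_+\oplus\lie v_- ,
\]
where the summands are the sums of the generalised eigenspaces of $\ad Y$ whose eigenvalues have zero, positive and negative real part. Then $\lie h$ is a subalgebra containing $Y$, and $[\lie h,\lie v_\pm]\subseteq\lie v_\pm$.

\begin{lemma}\label{Lem-structure}
The spaces $\lie v_\pm$ lie in the nilradical of $\lie g$. The element $Y$ can be chosen so that the simply connected group $H$ with Lie algebra $\lie h$ has polynomial growth.
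\end{lemma}

\begin{proof}
Let $\lie r$ be the radical. Since $\lie g/\lie r$ is compact and $[\lie g,\lie r]$ lies in the nilradical, $\ad Y$ has only imaginary eigenvalues on the quotient of $\lie g$ by the nilradical. This proves the first assertion.

Take a Jordan--H\"older series of the adjoint module $\lie g_{\mathbb C}$. On each irreducible quotient $E$, the radical acts by scalars and a Levi subalgebra acts by skew-Hermitian operators. Thus all the eigenvalues of an element $Z\in\lie g$ on $E$ have the same real part $\chi_E(Z)$, and $\chi_E$ is linear. Choose $Y$ outside the kernels of the nonzero $\chi_E$. Intersecting the series with $\lie h_{\mathbb C}$ leaves exactly the quotients with $\chi_E=0$. Therefore $\ad Z$ has only imaginary eigenvalues on $\lie h$ for every $Z\in\lie h$. By the theorem of Guivarc'h and Jenkins \cite{G73,J73}, $H$ has polynomial growth.
\end{proof}

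Fix such a $Y$, and a left-invariant Riemannian metric on $H$ for which $|Y|\le1$. We write $|h|$ for the distance from $h$ to the identity, and $\xi_t=\exp(tY)\in H$. The group $H$ is unimodular, and it satisfies the doubling condition and the Riemannian analogue of \eqref{eq-locPoincare} at \emph{all} scales \cite{G73}, \cite[Section 11]{HK00}.

Fix a Euclidean norm on $V=\lie v_+\oplus\lie v_-$ with $\lie v_+\perp\lie v_-$. Let $N$ be the free nilpotent Lie group with first layer $V$, of the same step as the nilradical, and let $|u|$ be its Carnot--Carath\'eodory norm. Every $\theta\in GL(V)$ extends to an automorphism of $N$, with $|\theta u|\le\|\theta\||u|$. In particular $H$ acts on $N$, through its adjoint action on $V$, and we can form
\[
\Gamma=N\rtimes H .
\]
There is $a\ge1$ such that
\begin{equation}\label{eq-conj}
|huh^{-1}|\le e^{a|h|}|u|\qquad(h\in H,\ u\in N).
\end{equation}
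The inclusions of $V$ and $\lie h$ in $\lie g$ extend to a surjective homomorphism of Lie algebras, hence to an open surjective homomorphism $\pi\colon\Gamma\to G$. For $x\in G$ and $z\in\Gamma$ we write $xz$ for $x\pi(z)$. This right action of $\Gamma$ preserves $\rho$, and measures on $\Gamma$ act through it on functions on $G$.

Let $N_\pm$ be the subgroups of $N$ generated by $\exp\lie v_\pm$. We also set
\[
N_0=\{e\},\qquad N_1=N_+,\qquad N_j=N\quad(j\ge2),\qquad\Gamma_j=N_j\rtimes H .
\]
Each $N_j$ is a stratified group and satisfies \eqref{eq-conj}.

\subsection{Averages on \texorpdfstring{$H$}{H} and on \texorpdfstring{$N$}{N}}
We use the maximal ergodic theorem in the following form \cite{C53,T72}. Suppose that a unimodular group has an increasing family of compact symmetric neighbourhoods $B_s$ of the identity, with $|B_sB_s|\lesssim|B_s|$. Then, in every measure-preserving action on a $\sigma$-finite space, the maximal function of the averages over the sets $B_s$ is of weak type $(1,1)$ and bounded on $L^2$.

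Let $\beta_\tau$ be the probability measure on $H$ with density proportional to $(\tau-|h|)_+$. By doubling, the operator $M_Hg=\sup_{\tau>0}\beta_\tau g$ is covered by this theorem, and
\begin{equation}\label{eq-beta}
\|\delta_h*\beta_\tau-\beta_\tau\|+\|\beta_\tau*\delta_h-\beta_\tau\|\lesssim|h|/\tau .
\end{equation}

\begin{lemma}\label{Lem-chain}
Let $\phi\in C^\infty(H)$, $r,s>0$ and $0<\eta\le1$. Put $\tau(t)=\eta\min\{|t|,s-|t|\}$. Then
\begin{align}
\int|\phi(h)-\phi(e)|\,d\beta_r(h)&\lesssim r\,M_H|\nabla\phi|(e),\label{eq-chain1}\\
|\phi(\xi_{\pm s})-\phi(e)|&\lesssim\int_{-s}^s\beta_{\tau(t)}|\nabla\phi|(\xi_t)\,dt .\label{eq-chain2}
\end{align}
\end{lemma}

\begin{proof}
The first estimate follows by telescoping the Poincar\'e inequality over the balls $B(e,2^{-i}r)$.

For the second, let $0<t<s$, put $\tau'=\tau(t)/12$, and consider $F(t)=\beta_{\tau'}\phi(\xi_t)$. This is the integral of $\phi$ against a kernel $k_t$ of mass one. If $t'$ is close to $t$, then $k_t-k_{t'}$ has mean zero and is supported in $B=B(\xi_t,2\tau')$. By doubling, it is bounded by $C|t-t'|/(\tau'|B|)$. The Poincar\'e inequality gives
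\[
|F(t)-F(t')|\lesssim|t-t'|\fint_{B(\xi_t,6\tau')}|\nabla\phi|\lesssim|t-t'|\,\beta_{\tau(t)}|\nabla\phi|(\xi_t).
\]
Since $F(0+)=\phi(e)$ and $F(s-)=\phi(\xi_s)$, the estimate follows by integration. The case of $\xi_{-s}$ is the same.
\end{proof}

Fix symmetric probability measures $\mu^\pm$ on $N_\pm$ with smooth compactly supported densities; if $N_\pm$ is trivial, then $\mu^\pm=\delta_e$. Put
\[
\mu_0=\delta_e,\qquad\mu_j=\mu^+*\mu^-*\mu^+*\cdots\quad(j\text{ factors}).
\]
The measure $\mu_j$ is carried by $N_j$, and it may be singular. The next lemma is a form of the smoothing principle of Ricci and Stein \cite[Section 2]{RS88}. We include its proof.

\begin{lemma}\label{Lem-smoothing}
There exist $n\ge2$ and $\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item $\|\delta_u*\mu_n-\mu_n\|\lesssim|u|^\varepsilon$ for $u\in N$.
\item If $0\le j\le n$ and $U$ is a unitary representation of $N_j$, then
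\[
\|U(\mu_j)(I-U(u))\|\lesssim|u|^\varepsilon\qquad(u\in N_j),
\]
with a constant independent of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|u|\le1$. Since $N_+$ and $N_-$ generate $N$, for some $n\ge2$ the alternating product $N_+N_-N_+\cdots$ with $n$ factors has positive measure. Let $\nu$ be a convolution of copies of $\mu^\pm$ whose sequence of signs contains this alternating sequence as a subsequence. In exponential coordinates, $\nu$ is the image of a density $\psi\in C_c^\infty(\RR^D)$ under a polynomial map $P\colon\RR^D\to N$ whose range has positive measure.

By Sard's theorem, some minor $J$ of $dP$ of order $\dim N$ is a nonzero polynomial. Hence, for some $\varepsilon_0>0$, the set $\{|J|\le2\delta\}\cap\operatorname{supp}\psi$ has measure $O(\delta^{\varepsilon_0})$. Let $\psi_\delta=\psi\,\zeta(J/\delta)$, where $\zeta$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

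Let $W$ be a left- or right-invariant vector field on $N$. By Cramer's rule, $W$ lifts under $P$ to a vector field on $\{J\neq0\}$ whose coefficients are polynomials divided by $J$. Integration by parts yields
\[
\Bigl|\int(W\phi)(P(t))\,\psi_\delta(t)\,dt\Bigr|\lesssim\delta^{-2}|W|\,\|\phi\|_\infty\qquad(0<\delta\le1).
\]
Integrating along the flow of $W=\log u$, we obtain
\[
\|\delta_u*\nu-\nu\|+\|\nu*\delta_u-\nu\|\lesssim\delta^{\varepsilon_0}+\delta^{-2}|u|.
\]
The choice $\delta=|u|^{1/3}$ bounds this by a positive power of $|u|$, and proves (1).

Assertion (2) is trivial for $j=0$. For $j=1$ it follows from the smoothness of $\mu^+$ on $N_1$. For $j\ge2$, put $T=U(\mu_j)$. Then $(T^*T)^n=U(\nu)$ for a measure $\nu$ as above. If $v$ is a unit vector and $w=(I-U(u))v$, Jensen's inequality for the spectral measure of $T^*T$ gives
\[
\|Tw\|^{2n}\le\langle(T^*T)^nw,w\rangle\|w\|^{2n-2}\le2^{2n-1}\|\nu-\nu*\delta_u\|.
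\]
This proves (2), after decreasing $\varepsilon$.
\end{proof}

\section{Admissible sets and maximal functions on semidirect products}\label{Sec-admissible}

The results of this section apply to each of the groups $\Gamma_j$. To lighten the notation we drop the index $j$. In the coordinates $uh$, with $u\in N$ and $h\in H$, a right Haar measure of $\Gamma$ is $d\rho_\Gamma=du\,dh$. For $r\ge1$ let
\[
\Omega_r=\{uh:\ |u|\le e^r,\ |h|\le r\}.
\]
From \eqref{eq-conj} we obtain, for $r,r'\ge1$ and integers $l\ge1$,
\begin{equation}\label{eq-Omega}
\Omega_r\Omega_{r'}\subseteq\Omega_{(a+1)(r+r')},\qquad\Omega_r^{-1}\subseteq\Omega_{(a+1)r},\qquad\Omega_1^l\subseteq\Omega_{(a+1)l}.
\end{equation}
We put $L=(a+1)(a+2)(5a+3)$ and $r_k=L^k$.

Our admissible sets are close to products of a cube in $H$ and an exponentially larger cube in $N$, as in \cite{BL26,H18,HS03,MOV18}. They are made nested in the manner of \cite{C90}. We keep only one generation for each scale $r_k$, so a parent may be exponentially larger than its children.

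\begin{proposition}\label{Prop-partitions}
There are countable Borel partitions $\cP_k$ of $\Gamma$, $k\ge0$, such that $\cP_k$ refines $\cP_{k+1}$, and every $R\in\cP_k$ has positive finite measure and satisfies:
\begin{enumerate}[label=(\alph*)]
\item $R^{-1}R\subseteq\Omega_{r_{k+1}}$;
\item there is an open set $R^*\supseteq R\,\Omega_{r_k}$ with $\rho_\Gamma(R^*)\lesssim\rho_\Gamma(R)$;
\item if $P\in\cP_0$ and $P\subseteq R$, then $\rho_\Gamma(R)\le e^{Cr_k}\rho_\Gamma(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on $k$. Put $r=r_k$, $T=e^{(5a+1)r}$ and
\[
S_i=\{uh:\ |u|<iT,\ |h|<ir\}.
\]
By \eqref{eq-conj}, $S_i\Omega_r\subseteq S_{i+1}$ for $i\le5$. By doubling in $N$ and in $H$, we have $\rho_\Gamma(S_6)\lesssim\rho_\Gamma(S_1)$.

Using maximal separated sets, choose Borel partitions $\{I_i\}$ of $H$ and $\{Q_l\}$ of $N$ such that
\[
B(h_i,2r)\subseteq I_i\subseteq B(h_i,4r),\qquad B(u_l,2T)\subseteq Q_l\subseteq B(u_l,4T).
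\]
The sets $R'=(h_iQ_lh_i^{-1})I_i$ form a partition of $\Gamma$, and $\gamma S_2\subseteq R'\subseteq\gamma S_4$, where $\gamma=h_iu_l$.

If $k=0$, take $R=R'$. If $k\ge1$, mark a point in each set of $\cP_{k-1}$, and let $R$ be the union of the sets whose marked point lies in $R'$. Any two points $x,y$ of a set of $\cP_{k-1}$ satisfy $y\in x\Omega_r$. Hence, in both cases,
\[
\gamma S_1\subseteq R\subseteq\gamma S_5 .
\]
Since $S_5\subseteq\Omega_{(5a+3)r}$, property (a) follows from \eqref{eq-Omega}. Property (b) holds with $R^*=\gamma S_6$, because left translations preserve ratios of measures.

Finally, a set $P\in\cP_0$ contains $\gamma_PS$, where $\gamma_P\in P$ and $S$ is a fixed neighbourhood of the identity. If $P\subseteq R$, then $R\subseteq\gamma_P\Omega_{r_{k+1}}$ by (a). Since $\rho_\Gamma(\Omega_r)\le e^{Cr}$, this gives (c).
\end{proof}

We denote by $E_k$ the conditional expectation with respect to $\cP_k$ and $\rho_\Gamma$.

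\begin{definition}\label{Def-regular}
A sequence $(\nu_m)_{m\ge0}$ of probability measures on $\Gamma$ is \emph{regular} if there are an integer $c\ge1$ and a number $\varepsilon>0$ such that:
\begin{enumerate}[label=(R\arabic*)]
\item $\nu_m$ is supported in $\Omega_{r_{m+c}}$;
\item the operator $g\mapsto\sup_m\nu_m|g|$ is bounded on $L^2(\Gamma)$;
\item whenever $0\le k\le m-c$, there is a decomposition $\nu_m=\nu'_{m,k}+\nu''_{m,k}$ into finite measures with
\[
\sup_{z\in\Omega_{r_k}}\|\nu'_{m,k}*\delta_z-\nu'_{m,k}\|\lesssim\Bigl(\frac{r_k}{r_m}\Bigr)^{1/2},\qquad\|\nu''_{m,k}\|_{2\to2}\lesssim e^{-\varepsilon\sqrt{r_kr_m}}.
\]
\end{enumerate}
\end{definition}

In the next proof the mass of a stopping set is spread over its parent, as in \cite{CMV26,LMP14}. The bad functions can be exponentially large, and the exponential gain in (R3) compensates for this.

\begin{proposition}\label{Prop-weak}
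Let $(\nu_m)$ be regular, and let $g\in L^1(\Gamma)$ be nonnegative and constant on the sets of $\cP_0$. Then
\[
\rho_\Gamma\{\sup_m\nu_mg>\alpha\}\lesssim\|g\|_1/\alpha\qquad(\alpha>0).
\]
\end{proposition}

\begin{proof}
It suffices to treat $m\le m_*$, with bounds independent of $m_*$. For $k\le m_*$, let $D_k$ be the set of points for which $k$ is the largest index in $\{0,\dots,m_*\}$ with $E_kg>\alpha$. It is a union of sets $R\in\cP_k$, which we call stopping sets. The union $D^*$ of the corresponding sets $R^*$, over all $k$, has measure $\lesssim\|g\|_1/\alpha$.

Put $g_k=g\mathbf 1_{D_k}$. Since $g=E_0g$, we have $g\le\alpha+\sum_kg_k$. If $m<k-c$, then $\nu_mg_k$ vanishes outside $D^*$, by (R1) and \eqref{eq-Omega}. Let $c'\ge c+2$ be an integer to be fixed below. The terms with $m$ close to $k$ satisfy
\begin{equation}\label{eq-near}
\sum_{-c\le m-k\le c'}\|\nu_mg_k\|_1\le(c+c'+1)\|g\|_1 .
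\end{equation}

It remains to consider $m>k+c'$. Then $k<m_*$, so $E_{k+1}g\le\alpha$ on $D_k$. By Proposition \ref{Prop-partitions}(c), it follows that $g_k\le\alpha e^{Cr_k}$. Put $g_k^\circ=g_k-E_{k+1}g_k$, and write
\[
\nu_mg_k=\nu_mE_{k+1}g_k+\nu'_{m,k+2}g_k^\circ+\nu''_{m,k+2}g_k^\circ .
\]

The first terms add up to at most $\nu_mw$, where $w=\sum_{k<m_*}E_{k+1}g_k$. We have
\[
\|w\|_2^2\le2\sum_{k<m_*}\sum_{i\le k}\int E_{k+1}g_k\,E_{i+1}g_i=2\sum_{k<m_*}\int g_k\,E_{k+1}\Bigl(\sum_{i\le k}g_i\Bigr)\le2\alpha\|g\|_1 .
\]
By (R2), therefore,
\begin{equation}\label{eq-main}
\|\sup_m\nu_mw\|_2^2\lesssim\alpha\|g\|_1 .
\end{equation}

For the second terms, let $R\in\cP_{k+1}$ and $y_0\in R$. Write $\nu'=\nu'_{m,k+2}$. The function $g_k^\circ\mathbf 1_R$ has mean zero. Hence, for every bounded $\phi$, the right invariance of $\rho_\Gamma$ gives
\[
\int\nu'(g_k^\circ\mathbf 1_R)\,\phi\,d\rho_\Gamma=\int_Rg_k^\circ(y)\int\bigl(\phi(yz^{-1})-\phi(y_0z^{-1})\bigr)\,d\nu'(z)\,d\rho_\Gamma(y).
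\]
The inner integral is bounded by $\|\phi\|_\infty\|\nu'*\delta_{y^{-1}y_0}-\nu'\|$, and $y^{-1}y_0\in\Omega_{r_{k+2}}$. Thus (R3) yields
\begin{equation}\label{eq-L1}
\sum_{m>k+c'}\|\nu'_{m,k+2}g_k^\circ\|_1\lesssim\sum_k\sum_{m>k}L^{(k-m)/2}\|g_k\|_1\lesssim\|g\|_1 .
\end{equation}

For the third terms we use $\|g_k^\circ\|_2^2\le\|g_k\|_2^2\le\alpha e^{Cr_k}\|g\|_1$. Since $\sqrt{r_kr_m}\ge L^{c'/2}r_k$, we can fix $c'$ so large that $Cr_k\le\varepsilon\sqrt{r_kr_m}$. Then (R3) yields
\begin{equation}\label{eq-L2}
\sum_{m>k+c'}\|\nu''_{m,k+2}g_k^\circ\|_2\lesssim(\alpha\|g\|_1)^{1/2}\sum_{k,m\ge0}e^{-\frac\varepsilon2\sqrt{r_kr_m}}\lesssim(\alpha\|g\|_1)^{1/2}.
\end{equation}

By Chebyshev's inequality and \eqref{eq-near}--\eqref{eq-L2}, the set where $\sup_{m\le m_*}\nu_mg>5\alpha$ has measure $\lesssim\|g\|_1/\alpha$.
\end{proof}

\begin{corollary}\label{Cor-transfer}
Let $(\nu_m)$ be regular and let $\ell>0$. Then the operator $g\mapsto\sup_m\nu_mA_\ell|g|$ is of weak type $(1,1)$ on $(G,\rho)$.
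\end{corollary}

\begin{proof}
Let $u=A_\ell|g|$. By \eqref{eq-slow}, for suitable $C$ and $\ell'$ the function $v=CA_{\ell'}|g|$ satisfies $u(x)\le v(xz)$ for all $x\in G$ and $z\in\Omega_{r_1}$.

Fix $m_*$, choose $k$ with $\Omega_{r_{m_*+c}}\Omega_{r_1}\subseteq\Omega_{r_k}$, and take any $R\in\cP_k$. For $x\in G$ define $v_x(\gamma)=\mathbf 1_{R^*}(\gamma)v(x\gamma)$ on $\Gamma$. Let $\gamma\in R$, $m\le m_*$ and $z\in\operatorname{supp}\nu_m$. The set of $\cP_0$ containing $\gamma z$ lies in $\gamma z\Omega_{r_1}\subseteq R^*$, so $u(x\gamma z)\le E_0v_x(\gamma z)$. Proposition \ref{Prop-weak} gives
\[
\rho_\Gamma\{\gamma\in R:\ \sup_{m\le m_*}\nu_mu(x\gamma)>\alpha\}\lesssim\frac1\alpha\int_{R^*}v(x\gamma)\,d\rho_\Gamma(\gamma).
\]
We integrate in $x$ and use the right invariance of $\rho$ to obtain
\[
\rho_\Gamma(R)\,\rho\{\sup_{m\le m_*}\nu_mu>\alpha\}\lesssim\rho_\Gamma(R^*)\|v\|_1/\alpha .
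\]
Since $\rho_\Gamma(R^*)\lesssim\rho_\Gamma(R)$ and $\|v\|_1\lesssim\|g\|_1$, it remains to let $m_*\to\infty$.
\end{proof}

\section{The pointwise inequality on amenable Lie groups}\label{Sec-pointwise}

We now define the random paths. Choose $b>0$ such that $e^{\mp t\ad Y}$ has norm $\lesssim e^{-bt}$ on $\lie v_\pm$ for $t\ge0$. For $|t|\le s$, let $\theta_{s,t}\in GL(V)$ be equal to $e^{(s-t)\ad Y}$ on $\lie v_+$ and to $e^{-(s+t)\ad Y}$ on $\lie v_-$. Put $\theta_s=\theta_{s,0}$. These automorphisms of $N$ preserve $N_\pm$, and they satisfy
\begin{equation}\label{eq-theta}
\begin{gathered}
\|\theta_{s,t}^{-1}\|\lesssim e^{-b(s-|t|)},\qquad\xi_{-t}(\theta_su)\xi_t=\theta_{s,t}u\quad(u\in N),\\
\theta_su=\xi_{\pm s}\,u\,\xi_{\mp s}\quad(u\in N_\pm).
\end{gathered}
\end{equation}
We write $\theta\mu$ for the image of a measure $\mu$ under $\theta$.

Fix $c_0=\max\{1,(a+2)/b\}$ and $\eta=\min\{1,b/(4a)\}$. Given $m\ge0$, we use throughout this section the abbreviations
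\[
r=r_m,\qquad s=c_0r,\qquad\tau(t)=\eta\min\{|t|,s-|t|\}.
\]
With $n$ as in Lemma \ref{Lem-smoothing} and $0\le j\le n$, define the probability measures
\[
\kappa_{j,m}=\beta_r*\theta_s\mu_j,\qquad\sigma_m=\frac1{2s}\int_{-s}^s\delta_{\xi_t}*\beta_{\tau(t)}\,dt,\qquad\nu_{j,m}=\kappa_{j,m}*\sigma_m .
\]
The path first moves a distance at most $r$ in $H$. It then repeatedly travels to $\xi_{\pm s}$, takes a bounded step in $N_\pm$, and returns. The measure $\kappa_{j,m}$ is its law after $j$ such excursions, and $\sigma_m$ accounts for the travelling.

\subsection{Almost invariance and oscillation}

\begin{lemma}\label{Lem-invariance}
There is $C_1\ge1$ such that, if $1\le r'\le r_m$ and $\gamma\in\Omega_{r'}$, then
\[
\|\delta_\gamma*\kappa_{n,m}-\kappa_{n,m}\|\le C_1r'/r_m .
\]
\end{lemma}

\begin{proof}
Write $\gamma=uh$. By the triangle inequality we may treat the two factors separately. For $h$ the bound follows from \eqref{eq-beta}. For $u$, we move $\delta_u$ past $\beta_r$ and apply Lemma \ref{Lem-smoothing}(1). By \eqref{eq-conj} and \eqref{eq-theta},
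\[
\|\delta_u*\kappa_{n,m}-\kappa_{n,m}\|\lesssim\sup_{|h'|\le r}|\theta_s^{-1}(h'^{-1}uh')|^\varepsilon\lesssim e^{\varepsilon(ar+r-bs)}\le e^{-\varepsilon r}\lesssim\frac1r .\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem-oscillation}
There is $\ell\ge3$ such that, if $f$ and $Xf$ are locally integrable and $g=A_\ell|Xf|$, then for all $x\in G$ and $m\ge0$,
\[
\int|\tilde f(x)-\tilde f(xz)|\,d\kappa_{n,m}(z)\lesssim r_m\Bigl(M_Hg(x)+\sum_{j=0}^n\nu_{j,m}g(x)\Bigr).
\]
\end{lemma}

\begin{proof}
Let $y\in G$. By \eqref{eq-smooth}, the function $\phi(h)=\tilde f(yh)$ on $H$ satisfies $|\nabla\phi(h)|\lesssim g(yh)$. Hence \eqref{eq-chain2} gives
\begin{equation}\label{eq-travel}
|\tilde f(y)-\tilde f(y\xi_{\pm s})|\lesssim s\,\sigma_mg(y).
\end{equation}
Let $u\in\operatorname{supp}\mu^\pm$. By \eqref{eq-smooth} and \eqref{eq-slow}, we can fix $\ell$ so large that
\begin{equation}\label{eq-step}
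|\tilde f(y\xi_{\pm s})-\tilde f(y\xi_{\pm s}u)|\lesssim\inf_{|h|\le2}g(y\xi_{\pm s}h)\le2s\,\sigma_mg(y).
\end{equation}
The last inequality holds because $\delta_{\xi_t}*\beta_{\tau(t)}$ is supported within distance $2$ of $\xi_{\pm s}$ when $s-1\le\pm t\le s$.

By \eqref{eq-theta}, the point $y'=y\,\theta_su$ satisfies $y'\xi_{\pm s}=y\xi_{\pm s}u$. Combining \eqref{eq-step} with \eqref{eq-travel} at $y$ and at $y'$, we obtain
\[
|\tilde f(y)-\tilde f(y')|\lesssim s\bigl(\sigma_mg(y)+\sigma_mg(y')\bigr).
\]

Now let $h,u_1,\dots,u_n$ be independent, with laws $\beta_r,\mu^+,\mu^-,\dots$, and put $z_j=h\,\theta_s(u_1\cdots u_j)$. Then $z_j$ has law $\kappa_{j,m}$, and
\[
|\tilde f(x)-\tilde f(xz_n)|\lesssim|\tilde f(x)-\tilde f(xh)|+s\sum_{j=0}^n\sigma_mg(xz_j).
\]
We take expectations, and use \eqref{eq-chain1} for the first term.
\end{proof}

\subsection{Regularity of the averages}
The automorphisms $\theta_s$ were chosen so that, seen from $\xi_t$, every direction of $V$ is expanded by a factor $\gtrsim e^{b(s-|t|)}$. Lemma \ref{Lem-smoothing} can therefore be applied along the whole excursion, except near its ends.

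\begin{proposition}\label{Prop-regular}
For $0\le j\le n$, the sequence $(\nu_{j,m})_{m\ge0}$ is regular on $\Gamma_j$.
\end{proposition}

\begin{proof}
(R1) The measure $\theta_s\mu_j$ is supported in $\{|u|\le Ce^{as}\}$, and $\sigma_m$ is supported in $\{|h|\le2s\}$. So (R1) follows from \eqref{eq-Omega}.

(R2) For $g\ge0$, put
\[
M_\pm g=\sup_{s\ge0}(\theta_s\mu^\pm)g,\qquad M_Yg(x)=\sup_{s>0}\frac1{2s}\int_{-s}^sg(x\xi_t)\,dt .
\]
Then $\sup_m\nu_{j,m}g\le M_H(M_+M_-M_+\cdots)M_YM_Hg$, with $j$ factors in the parentheses. The operators $M_H$ and $M_Y$ are bounded on $L^2$ by the maximal ergodic theorem.

To treat $M_\pm$, let $B$ be a closed ball of $N_\pm$, centred at the identity, that contains the support of $\mu^\pm$. The sets $B_s=\bigcup_{0\le s'\le s}\theta_{s'}B$ are increasing and symmetric. By \eqref{eq-theta}, $\theta_sB\subseteq B_s\subseteq\theta_sB'$ for a fixed larger ball $B'$. Hence $|B_sB_s|\lesssim|B_s|$, and the density of $\theta_s\mu^\pm$ is $\lesssim\mathbf 1_{B_s}/|B_s|$. The same theorem applies.

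(R3) Let $k\le m-c$ and $\vartheta=\sqrt{r_kr_m}$. Since $c\ge1$ and $L\ge4$, we have $r_k\le\vartheta/2$. By \eqref{eq-theta},
\[
\nu_{j,m}=\frac1{2s}\int_{-s}^s\omega_t*\beta_{\tau(t)}\,dt,\qquad\text{where}\quad\omega_t=\beta_r*\delta_{\xi_t}*\theta_{s,t}\mu_j .
\]
Let $J=\{t\in[-s,s]:\tau(t)\ge\vartheta\}$. The complement of $J$ in $[-s,s]$ has length at most $4\vartheta/\eta$. For $t\in J$ we have $s-|t|\ge\vartheta/\eta\ge\vartheta$.

Fix a smooth probability density on $N_j$ supported in the unit ball, and let $\psi_t$ be its dilate to the scale $T_t=e^{b(s-|t|)/2}$. Then $\|\psi_t*\delta_u-\psi_t\|\lesssim|u|/T_t$ for $u\in N_j$. We define
\[
\nu''=\frac1{2s}\int_J\omega_t*(\delta_e-\psi_t)*\beta_{\tau(t)}\,dt,\qquad\nu'=\nu_{j,m}-\nu''.
\]

Apply Lemma \ref{Lem-smoothing}(2) to the representation of $N_j$ on $L^2(\Gamma_j)$ in which $u$ acts as right translation by $\theta_{s,t}u$. For $t\in J$ and $|u|\le T_t$ we obtain
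\[
\|\theta_{s,t}\mu_j*(\delta_e-\delta_u)\|_{2\to2}\lesssim|\theta_{s,t}^{-1}u|^\varepsilon\lesssim e^{-\varepsilon b(s-|t|)/2}\le e^{-\varepsilon b\vartheta/2}.
\]
Averaging over $u$ and $t$ gives $\|\nu''\|_{2\to2}\lesssim e^{-\varepsilon b\vartheta/2}$, as required.

The part of $\nu'$ coming from $t\notin J$ has mass $\lesssim\vartheta/s\le(r_k/r_m)^{1/2}$. The remaining part is $\frac1{2s}\int_J\omega_t*\psi_t*\beta_{\tau(t)}\,dt$. For $t\in J$ and $z=uh\in\Omega_{r_k}$, estimates \eqref{eq-conj} and \eqref{eq-beta} give
\[
\|\psi_t*\beta_{\tau(t)}*\delta_z-\psi_t*\beta_{\tau(t)}\|\lesssim\frac{e^{a\tau(t)+r_k}}{T_t}+\frac{r_k}{\vartheta}.
\]
By the choice of $\eta$, we have $a\tau(t)\le b(s-|t|)/4$ and $b(s-|t|)/4\ge b\vartheta/(4\eta)\ge\vartheta$. So the first term is at most $e^{r_k-\vartheta}\le e^{-\vartheta/2}\lesssim r_k/\vartheta$. Since $r_k/\vartheta=(r_k/r_m)^{1/2}$, the proof is complete.
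\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-pointwise}]
With $\ell$ as in Lemma \ref{Lem-oscillation} and a large constant $C$, define
\[
\cM g=C\Bigl(M_\loc g+M_HA_\ell g+\sum_{j=0}^n\sup_{m\ge0}\nu_{j,m}A_\ell g\Bigr).
\]
This operator is monotone, sublinear and bounded on $L^\infty$. It is of weak type $(1,1)$ by the maximal ergodic theorem, Proposition \ref{Prop-regular} and Corollary \ref{Cor-transfer}.

Let $x,y$ be Lebesgue points of $f$. By \eqref{eq-local}, we may assume that $d(x,y)\ge1$, and we may replace $f(x)-f(y)$ by $\tilde f(x)-\tilde f(y)$. The set $\pi(\Omega_1)$ is a neighbourhood of the identity in $G$, and $d$ is a length distance. Hence $x^{-1}y$ is a product of $O(d(x,y))$ elements of $\pi(\Omega_1)$. By \eqref{eq-Omega}, $y=x\gamma$ for some $\gamma\in\Omega_{r'}$ with $1\le r'\lesssim d(x,y)$.

Take the least $m$ with $r_m\ge C_1r'$, and put $\kappa=\kappa_{n,m}$. Then $r_m\lesssim d(x,y)$, and Lemma \ref{Lem-invariance} gives $\|\delta_\gamma*\kappa-\kappa\|\le1$. The minimum of the two probability measures $\kappa$ and $\delta_\gamma*\kappa$ therefore has mass at least $1/2$. We integrate the inequality
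\[
|\tilde f(x)-\tilde f(y)|\le|\tilde f(x)-\tilde f(xz)|+|\tilde f(y)-\tilde f(xz)|
\]
against this minimum, and obtain
\[
\tfrac12|\tilde f(x)-\tilde f(y)|\le\int|\tilde f(x)-\tilde f(xz)|\,d\kappa(z)+\int|\tilde f(y)-\tilde f(yz)|\,d\kappa(z).
\]
Lemma \ref{Lem-oscillation} completes the proof.
\end{proof}

\section{Lipschitz truncation and interpolation}

Suppose that $f$ and $Xf$ are locally integrable and that $g$ is a Haj\l asz gradient of $f$. For $\alpha>0$, the function $f$ is $2\alpha$-Lipschitz on $\{g\le\alpha\}$, up to a null set. Let $f_\alpha$ be a $2\alpha$-Lipschitz extension to $G$, given by McShane's formula, and take $f_\alpha=0$ if that set is null. Then
\begin{equation}\label{eq-truncation}
|Xf_\alpha|\lesssim\alpha,\qquad f_\alpha=f\ \text{ and }\ Xf_\alpha=Xf\ \text{ a.e. on }\{g\le\alpha\}.
\end{equation}
The decomposition $f=(f-f_\alpha)+f_\alpha$ gives, for either Haar measure $\mu$,
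\begin{equation}\label{eq-K}
K(t,f;\dW^{1,1},\dW^{1,\infty})\lesssim\int_{\{g>\alpha\}}|Xf|\,d\mu+\alpha\,\mu\{g>\alpha\}+t\alpha .
\end{equation}

\subsection{The right Haar measure}

\begin{proof}[Proof of Theorem \ref{Thm-right}]
By the Marcinkiewicz theorem, $\cM$ is bounded on $L^p$ for $p>1$. So (1) follows from Theorem \ref{Thm-pointwise} and \eqref{eq-converse}. Assertion (2) follows from \eqref{eq-truncation} with $g=\cM|Xf|$, and from the weak type $(1,1)$ of $\cM$.

In (3), the lower bound is immediate from the formula for the $K$-functional of $(L^1,L^\infty)$. For the upper bound, put
\[
\alpha=\frac1t\int_0^t|Xf|^*(s)\,ds,\qquad g_0=(|Xf|-\alpha)_+ .
\]
Then $\|g_0\|_1\le t\alpha$, and $\cM|Xf|\le\cM g_0+C_2\alpha$, where $C_2$ is the norm of $\cM$ on $L^\infty$. The set $E=\{\cM|Xf|>(C_2+1)\alpha\}$ therefore has measure $\lesssim t$, and
\[
\int_E|Xf|\,d\rho\le\|g_0\|_1+\alpha\rho(E)\lesssim t\alpha .
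\]
Applying \eqref{eq-K} at the level $(C_2+1)\alpha$, we obtain $K(t,f;\dW^{1,1},\dW^{1,\infty})\lesssim t\alpha$. The interpolation identity now follows from Hardy's inequality and the reiteration theorem \cite[Chapter 5]{BS88}.
\end{proof}

In doubling spaces, higher integrability of gradients is usually derived from Gehring's lemma. Theorem \ref{Thm-pointwise} allows us to use instead the truncation method of Lewis \cite{L93}, and to obtain a global estimate. The next statement applies with $\mathbf A=\mathcal A(x,Xu)$, for any measurable $\mathcal A$ with the usual $p$-growth and coercivity.

\begin{proposition}\label{Prop-Meyers}
Let $G$ be a connected amenable Lie group with the measure $\rho$, and let $1<p<\infty$ and $\Lambda\ge1$. There is $\delta>0$ with the following property. Let $p<q\le p+\delta$, $F\in L^p\cap L^q$ and $u\in\dW^{1,p}$. Suppose that $\mathbf A\cdot Xu\ge|Xu|^p$, that $|\mathbf A|\le\Lambda|Xu|^{p-1}$, and that
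\[
\int\mathbf A\cdot X\phi\,d\rho=\int|F|^{p-2}F\cdot X\phi\,d\rho\qquad\text{for all }\phi\in\dW^{1,p}.
\]
Then $\|Xu\|_q\lesssim\|F\|_q$.
\end{proposition}

\begin{proof}
Put $w=|Xu|+\cM|Xu|\in L^p$. The two endpoint bounds for $\cM$ give, for some $0<c\le1$, the estimate $\alpha\rho\{w>\alpha\}\lesssim\int_{\{|Xu|>c\alpha\}}|Xu|$. Integrating in the level, we obtain
\begin{equation}\label{eq-M1}
\int_{\{w>\alpha\}}w^p\lesssim\int_{\{|Xu|>c\alpha\}}|Xu|^p .
\end{equation}
Testing the equation with $\phi=u-u_\alpha$, where $u_\alpha$ is the truncation \eqref{eq-truncation} for $g=w$, we obtain
\begin{equation}\label{eq-M2}
\int_{\{w>\alpha\}}|Xu|^p\lesssim\alpha\int_{\{w>\alpha\}}w^{p-1}+\int_{\{w>\alpha\}}|F|^{p-1}w .
\end{equation}

Let $\epsilon=q-p\le1$, $w_T=\min\{w,T\}$ and $I=\int w^pw_T^\epsilon<\infty$. We integrate \eqref{eq-M1} and \eqref{eq-M2} against $\epsilon\alpha^{\epsilon-1}\,d\alpha$ on $(0,T)$. With constants independent of $\epsilon$ and $T$, this gives
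\[
I\lesssim\int|Xu|^pw_T^\epsilon\lesssim\epsilon I+\int|F|^{p-1}w\,w_T^\epsilon .
\]
For small $\epsilon$ the term $\epsilon I$ can be absorbed. Two applications of H\"older's inequality then give $I\lesssim\int|F|^pw_T^\epsilon\le\|F\|_q^p\,I^{\epsilon/q}$. Hence $I\lesssim\|F\|_q^q$, and we let $T\to\infty$.
\end{proof}

\subsection{The left Haar measure}
We now use the measure $\lambda$, and we put $W^{1,p}=\{f\in L^p:|Xf|\in L^p\}$. Suppose that $G$ is non-amenable or non-unimodular, and let $1\le p<\infty$. We need two known results:
\begin{enumerate}[label=(\roman*)]
\item $\|f\|_p\lesssim\|Xf\|_p$ for $f\in W^{1,p}$;
\item $\dW^{1,p}=W^{1,p}+\RR$ if and only if $p\le p_0(G)$.
\end{enumerate}
For (i) see \cite[Section 1]{CT11}. Statement (ii) combines Theorems 1 and 7, Corollary 3 and the quasi-isometry invariance in \cite{CT11}; the solvable case is due to Pansu \cite{P07}. In \cite{CT11} the gradient is replaced by the differences $f(\cdot\,z)-f$, and the regularisation $f\mapsto\tilde f$ passes from one formulation to the other.

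\begin{proof}[Proof of Theorem \ref{Thm-left}]
If $G$ is amenable and unimodular, then it is not hyperbolic \cite[Corollary 3]{CT11}, and all three assertions hold by Theorem \ref{Thm-right}. In the remaining cases, put $\mathcal I=(\dW^{1,1},\dW^{1,\infty})_{1-1/p,p}$. By (ii), it suffices to show that
\[
W^{1,p}+\RR\subseteq\dM^{1,p}\subseteq\mathcal I\subseteq W^{1,p}+\RR .
\]

If $f\in W^{1,p}$, then $|f|+CM_\loc|Xf|$ is a Haj\l asz gradient of $f$, by \eqref{eq-local}. This gives the first inclusion.

If $f$ has a Haj\l asz gradient $g\in L^p$, we apply \eqref{eq-K} with $\alpha=t^{-1}\int_0^tg^*$, so that $\lambda\{g>\alpha\}\le t$. Together with \eqref{eq-converse}, this gives $K(t,f;\dW^{1,1},\dW^{1,\infty})\lesssim\int_0^tg^*$. The second inclusion follows from Hardy's inequality.

Finally, $\mathcal I$ embeds continuously in $\dW^{1,p}$, and $\dW^{1,1}\cap\dW^{1,\infty}$ is dense in $\mathcal I$ \cite[Chapter 5]{BS88}. Since $p_0(G)\ge1$, statement (ii) shows that a function in this intersection is integrable after subtracting a constant. Being Lipschitz, it is then also bounded, because all unit balls have the same measure. Hence it belongs to $W^{1,p}+\RR$. By (i), this space is closed in $\dW^{1,p}$, which proves the third inclusion.
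\end{proof}

\begin{remark}\label{Rmk-lamplighter}
Theorem \ref{Thm-right}(1) has no analogue for general amenable Cayley graphs. Consider the lamplighter group $(\ZZ/2\ZZ)\wr\ZZ^2$, generated by the moves of the lamplighter and the switch of the current lamp. For an integer $r\ge2$, let $F$ be the set of elements whose position and lit lamps lie in $[0,r^2)^2$. Let $f$ be the indicator function of the elements of $F$ with an odd number of lit lamps on $r\ZZ^2$.

The function $f$ changes along $O(|F|/r^2)$ edges, so $\|\nabla f\|_p^p\lesssim|F|/r^2$. On the other hand, consider the map that switches the lamp at the lower left corner of the square of the grid $r\ZZ^2$ containing the lamplighter. It is an involution of $F$, it moves points by $O(r)$, and it changes the value of $f$. Hence every Haj\l asz gradient $g$ of $f$ satisfies $\|g\|_p^p\gtrsim|F|/r^p$. Letting $r\to\infty$, we see that the two norms are not equivalent for $p<2$.
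\end{remark}

\end{document}
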